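# An exact dual cascade in nonlocal turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flux law of 2D Gross-Pitaevskii turbulence expresses a fourth moment through the wave action absorbed at large scales, but leaves that amount undetermined. We determine it, with no closure and no hypothesis about the steady state. The pumping acts in a ring of wave numbers. Besides the usual white force, it includes a weak random stirring of eight pumped modes, which moves no action between scales. In the limit of weak nonlinearity and still weaker dissipation, we prove that every steady state carries both cascades. With explicit error bounds, the fourth moment equals $-\alpha$ at large distances and $-\alpha k_f^2r^2/4$ at small ones, where $\alpha$ is the input rate and $k_f$ is the pumping wave number. We also prove that the spectrum is thermal, with a temperature fixed by the damping. Universal fluxes thus coexist with a nonlocal spectrum.

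---

A flux law states that the same amount of a conserved quantity crosses every scale of an inertial interval. It does not tell how large that amount is. When there are two conserved quantities, one usually appeals to Fjørtoft's argument that one goes to large scales and the other to small scales [1,2]. That argument assumes that nothing is absorbed in between. The conservation laws are equally satisfied if the waves pile up near the pumping until an arbitrarily weak drag removes them. To establish a cascade, one must show that the nonlinearity prevents this.

The 2D Gross-Pitaevskii model is a hard case, because the power-law spectra of weak turbulence cannot carry its fluxes [3]. Falkovich and Vladimirova [4] derived the exact relation $Q(r)=-\tilde\alpha$ for a fourth moment $Q$ in the inverse cascade. The flux $\tilde\alpha$ itself had to be measured in simulations. For the direct cascade they argued that $Q\propto r^2$ and took the coefficient from the data. They also observed that the spectra are nearly thermal and depend on the dissipation scales.

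Such spectra have been studied within kinetic equations and their approximations [5–7]. For the dynamical equation, Bedrossian [8] proved that the flux laws are equivalent to the vanishing of dissipation at the intermediate scales, under additional weak-nonlinearity conditions for the direct cascade. As far as we know, this vanishing has not been established for any steady state of the 2D model with random pumping in a ring.

Here we prove that the intermediate dissipation is negligible, and obtain both fluxes and the spectrum. The price is a weak conservative noise added to the pumping. Such noise is a familiar substitute for the ergodic hypothesis [9], and phase noise on every site is known to thermalize the discrete Schrödinger equation [10]. Closest to our work is that of Sznitman and Widmayer [11], who proved condensation for a stirred Galerkin model of 2D Navier-Stokes type. They force every mode, and their stirring itself couples all the scales. Our stirring touches only eight modes and couples no two different scales. All the transfer between scales is done by the cubic term of

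$$
\psi_t=i\nabla^2\psi+is|\psi|^2\psi ,\qquad s=\pm1 . \tag{1}
$$

We take a periodic box of side $2\pi$ and retain the modes in the square $\Lambda=\{k\in\mathbb Z^2:|k_x|,|k_y|\le K\}$. The cutoff $K$ is arbitrary, and we show at the end how to replace it by a steep damping. Writing $\psi=\sqrt\lambda\sum u_ke^{ik\cdot x}$, we consider

$$
du_k=(-ik^2u_k+is\lambda F_k-\epsilon\gamma_ku_k)\,dt+\sqrt{\epsilon a_k}\,dw_k+\sqrt\delta\sum_j(iB_ju)_k\circ d\beta_j , \tag{2}
$$

where $F_k=\sum_{p+q-p'=k}u_pu_qu_{p'}^*$. The complex Brownian motions $w_k$, with $\langle|w_k|^2\rangle=t$, and the real ones $\beta_j$ are independent. The dissipation profile $\gamma_k>0$ is arbitrary. The pumping $a_k$ depends only on $|k|$. It is positive in a ring $1<k_l\le|k|\le k_r<K$ and zero elsewhere.

The last term of (2), understood in the Stratonovich sense, is the stirring. We assume that the ring contains a T-shaped group of four lattice points, $k_*$, $k_*\pm(0,1)$ and $k_*-(1,0)$. Each $B_j$ is the unit matrix or a Pauli matrix acting on one of the four corresponding pairs $(u_k,u_{-k})$, and is zero on all other modes. The stirring thus dephases and backscatters these waves, while conserving $|u_k|^2+|u_{-k}|^2$.

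We denote

$$
I_k=|u_k|^2,\quad n_k=\langle I_k\rangle,\quad N=\sum I_k,\quad E=\sum k^2I_k,\quad A=\sum a_k,\quad k_f^2=A^{-1}\sum a_kk^2 .
$$

The input rate of wave action is $\alpha=\epsilon\lambda A$. The Hamiltonian is $H=E+\lambda H_4$, with $H_4=-\frac s2\sum u_k^*F_k$. The generator of (2) is

$$
\mathcal L=X_E+\lambda X_4+\frac\delta2\sum_jY_j^2+\epsilon\,\mathcal O,\qquad
\mathcal O=\sum_k\big[a_k\partial_k\partial_k^*-\gamma_k(u_k\partial_k+u_k^*\partial_k^*)\big].
$$

Here $\partial_k=\partial/\partial u_k$, the fields $X_E$ and $X_4$ are the Hamiltonian vector fields of $E$ and $H_4$, and $Y_j$ is the field $iB_ju$.

By a steady state we mean any probability measure with finite moments such that $\langle\mathcal L\phi\rangle=0$ for all test functions $\phi$. Only $\mathcal O$ acts on functions of $N$, and

$$
\mathcal ON^m\le C_mN^{m-1}-2m(\min\gamma_k)N^m .
$$

Hence steady states exist by the Krylov-Bogoliubov argument, and all their moments are bounded uniformly in $\lambda,\delta,\epsilon$.

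We begin with the fluxes. Let $Q(r)=2s\,{\rm Im}\langle\psi_1^*|\psi_2|^2\psi_2\rangle$, averaged also over all pairs of points at distance $r$. This is the moment of [4], with the factor $s$ included to treat both signs at once. The balance of $I_k+I_{-k}$, to which the stirring does not contribute, gives

$$
\frac{Q(r)}\alpha=\frac1A\sum_k(a_k-2\gamma_kn_k)J_0(|k|r),\qquad 2\sum_k\gamma_kn_k=A . \tag{3}
$$

This is the known flux relation, in which $n_k$ is still unknown.

Fix $K$, $a_k$ and $\gamma_k$, and take the limit

$$
\delta\lambda^2\ll\epsilon\ll\min(\delta,\lambda^2/\delta). \tag{4}
$$

It implies $\lambda\to0$, $\delta\to0$ and $\epsilon\ll\lambda$. One example is $\epsilon=\lambda^2\ll\delta\ll1$, where the friction scales as $\alpha^{2/3}$, as in [4]. The stirring may be much slower than the nonlinearity, as long as it is much faster than the dissipation.

Choose any friction and damping wave numbers, $0\le k_0<k_l$ and $k_r<k_d\le K$, and define

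$$
\sigma=\sum_{k_0<|k|<k_d}\gamma_k\Big/\sum_{|k|\ge k_d}\gamma_k .
$$

Our main result is that in the limit (4), for every sequence of steady states and uniformly in $r$,

$$
0\le\frac{Q(r)}\alpha+\frac1A\sum_ka_k\big[1-J_0(|k|r)\big]\le\big(k_0^2+\sigma k_f^2\big)\frac{r^2}4+\frac{2k_f^2}{k_d^2}. \tag{5}
$$

No property of the solution enters the bound. When $\sigma\ll1$ and $k_0\ll k_f\ll k_d$, it gives both laws:

$$
Q(r)\approx-\alpha,\qquad k_l^{-1}\ll r\ll(k_0^2+\sigma k_f^2)^{-1/2}, \tag{6}
$$

$$
Q(r)\approx-\alpha k_f^2r^2/4,\qquad k_d^{-1}\ll r\ll k_r^{-1}. \tag{7}
$$

The relative error of (6) is at most $(k_lr)^{-1/2}$ plus the right side of (5). That of (7) is at most $\sigma+k_0^2/k_f^2+8(k_dr)^{-2}+(k_rr)^2/16$. Thus $\tilde\alpha\approx\alpha$, and the energy flux is $P=-\nabla^2Q\approx\alpha k_f^2$.

For the arrangement of [4], with friction and damping separated by a gap, we add a small drag in the gap, and $\sigma$ vanishes with that drag. A gap is not necessary, however. For drag and viscosity, $\gamma_k=\gamma+\nu k^2$, the choice $k_0=0$, $k_d=\sqrt K$ gives $\sigma=O(K^{-2})$.

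The proof of (5) rests on an entropy estimate and on the geometry of resonances, which we describe first. The nontrivial solutions of $p+q=p'+q'$ and $p^2+q^2=p'^2+q'^2$ are the rectangles with diagonals $pq$ and $p'q'$. Starting from the T-shaped group, we can reach all of $\Lambda$ by repeatedly adding the fourth vertex of a rectangle. Indeed, the tilted square with vertices $k_*\pm(0,1)$ and $k_*-(1,0)$ adds $k_*+(1,0)$. Rectangles parallel to the axes then complete a $3\times3$ block. The same two moves add a row or a column to any larger block.

It follows that a steady state has a smooth density $f$. By Hörmander's theorem [12], it suffices that the noise fields and their repeated commutators with the drift span the phase space at every point. Three commutators of the drift with constant fields along $u_p$, $u_q$ and $u_{p'}$ give a third derivative of $F$, which is again a constant field. Varying the three phases isolates its component along $u_{p+q-p'}$, with an arbitrary phase. Every mode is reached in this way, as in the argument of [13] for fluids.

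Next we bound the Fisher information of $f$, adapting the entropy balance used in [14]. Put $G=2\sum\gamma_k$ and

$$
|Df|^2=\frac\delta2\sum_j(Y_jf)^2+\epsilon\sum_ka_k|\partial_kf|^2 .
$$

Let $\Phi(0)=\Phi'(0)=0$, with $\Phi''$ smooth, compactly supported in $(0,\infty)$, and $0\le\Phi''(y)\le1/y$. The fields $X_E$, $X_4$ and $Y_j$ have zero divergence, so the equation $\mathcal L^\dagger f=0$ gives

$$
\Phi''(f)|Df|^2=\mathcal L^\dagger\Phi(f)+\epsilon G\,[f\Phi'(f)-\Phi(f)] .
$$

The bracket lies between $0$ and $f$. Integrate against a cutoff $\chi(N/R)$ and let $R\to\infty$. The first term on the right disappears, because $\Phi(f)\le Cf$, while $\mathcal L\chi=\epsilon\mathcal O\chi$ is uniformly bounded and tends to zero pointwise. Letting $\Phi''$ increase to $1/y$, we get $\int|Df|^2/f\le\epsilon G$.

Integration by parts and the Cauchy inequality now give, for $\phi$ of polynomial growth and for $k$ in the ring,

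$$
|\langle Y_j\phi\rangle|^2\le\frac{2G\epsilon}\delta\langle|\phi|^2\rangle,\qquad
|\langle\partial_k\phi\rangle|^2\le\frac G{a_k}\langle|\phi|^2\rangle . \tag{8}
$$

We can now take the limit (4). By the moment bounds, every sequence of steady states has a subsequence that converges together with all moments. It suffices to study the limit of such a subsequence. We say that a field $X$ preserves the limiting measure if $\langle X\phi\rangle=0$ for all smooth compactly supported $\phi$. The fields to which we apply this conserve $N$, so the property is equivalent to invariance under the flow. It is inherited by sums and commutators.

By the first bound in (8), each $Y_j$ preserves the limit. The measure is therefore invariant under $U(2)$ on each stirred pair.

In the second bound take $\phi=u_k\zeta(I_k/\eta)$, where $\zeta$ is a cutoff with $\zeta(0)=1$. As $\eta\to0$, $\phi$ vanishes uniformly, while $\partial_k\phi$ stays bounded and tends to the indicator of $u_k=0$. So the pumped modes are nonzero with probability one.

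Applying (8) to $Y_j\phi$, we can write the stationarity condition before the limit as

$$
\langle X_E\phi\rangle+\lambda\langle X_4\phi\rangle=O(\sqrt{\delta\epsilon}+\epsilon). \tag{9}
$$

Hence $X_E$ preserves the limit. Since the right side is $o(\lambda)$, we also have $\langle X_4\phi\rangle=0$ in the limit whenever $X_E\phi=0$.

Now average over the linear flow, which is periodic (compare [15]). Let $\bar\phi$ be the average of $\phi$, and let $H_{\rm res}$ be that of $H_4$, that is, its resonant part. Invariance under the linear flow gives

$$
\langle X_{\rm res}\phi\rangle=\langle X_{\rm res}\bar\phi\rangle=\langle X_4\bar\phi\rangle=0 .
$$

Thus the Hamiltonian field of $H_{\rm res}$ preserves the limit too.

The energy balance also survives the limit. Since $Y_jE=0$, the bound (8) shows that the stirring contributes only $O(\lambda\sqrt{\delta\epsilon})=o(\epsilon)$ to $\langle\mathcal LH^m\rangle=0$. Dividing by $\epsilon$, we find

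$$
\langle\mathcal OE^m\rangle=0,\qquad\text{in particular}\qquad 2\sum_k\gamma_kk^2n_k=Ak_f^2 . \tag{10}
$$

We come to the central step, which shows that the resonances spread the randomness from eight modes to all the others. Call a mode $k$ random if $u_k\ne0$ with probability one and the measure is preserved by the rotation $\Theta_k$ of the phase of $u_k$ alone. The stirred modes are random. We claim that if three vertices $p,q,p'$ of a rectangle in $\Lambda$ are random, then so is the fourth vertex $q'$.

Rotating the three phases turns $H_{\rm res}$ into a family of Hamiltonians, whose fields all preserve the measure. Take the Fourier harmonic $(1,1,-1)$ in the three angles. Only one monomial contributes to it, namely $Z=u_pu_qu_{p'}^*u_{q'}^*$. Therefore the fields $X_1$ and $X_2$ of the Hamiltonians $2\,{\rm Re}Z$ and $2\,{\rm Im}Z$ preserve the measure. Denote

$$
\Pi=I_pI_qI_{p'}I_{q'},\qquad
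\mathcal D=\frac\partial{\partial I_p}+\frac\partial{\partial I_q}-\frac\partial{\partial I_{p'}}-\frac\partial{\partial I_{q'}} .
$$

For a smooth compactly supported function $\chi$ of the actions, Hamilton's equations give

$$
X_1\chi=-2\,{\rm Im}Z\;\mathcal D\chi,\qquad X_1\,{\rm Im}Z=-\mathcal D\Pi .
$$

The average of $({\rm Im}Z)^2$ over the phase of $u_p$ is $\Pi/2$. So the identity $\langle X_1(\chi\,{\rm Im}Z)\rangle=0$ becomes

$$
\langle\mathcal D(\Pi\chi)\rangle=0 . \tag{11}
$$

First take $\chi=\chi_0\,\zeta(I_{q'}/\eta)$ with $\chi_0\ge0$, and let $\eta\to0$. Then (11) says that $I_pI_qI_{p'}\chi_0$ has zero integral over the set $I_{q'}=0$. Hence $I_{q'}>0$ with probability one.

For $\chi$ supported in the region $\Pi>0$, we may replace $\chi$ by $\chi/\Pi$ and obtain $\langle\mathcal D\chi\rangle=0$. On each line in the direction $\mathcal D$, the conditional distribution of the actions is therefore uniform over the segment where the four actions are positive.

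It remains to treat the phase of $u_{q'}$. Up to a constant factor, $[X_1,X_2]$ is the Hamiltonian field of $W=\mathcal D\Pi$. As $W$ depends only on the actions, this field is proportional to $\sum_k(\partial W/\partial I_k)\Theta_k$. The terms with $k=p,q,p'$ each preserve the measure, and so does the remaining term $h\Theta_{q'}$, where

$$
h=\partial W/\partial I_{q'}=I_{p'}(I_p+I_q)-I_pI_q .
$$

Along each line in the direction $\mathcal D$, $h$ is a quadratic polynomial with leading coefficient $-3$. By the uniformity just proved, $h\ne0$ with probability one. Use the test function $\phi\,g(h)/h$, where $g$ vanishes near zero and increases to $1$ elsewhere. This gives $\langle\Theta_{q'}\phi\rangle=0$ and proves the claim.

By the geometric argument above, all the modes of $\Lambda$ are random. The distribution of the actions is then translation invariant, inside the positive orthant, along the direction $\mathcal D$ of every rectangle. It is also invariant along $\partial/\partial I_k-\partial/\partial I_{-k}$ for the stirred pairs, since $|u_k|^2$ is uniformly distributed on a sphere in $\mathbb C^2$.

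Let a vector $b_k$ be orthogonal to all these directions. The rectangles parallel to the axes make $b_k$ the sum of a function of $k_x$ and a function of $k_y$. The smallest tilted squares make the second differences of these two functions equal to the same constant. Hence $b_k=b^{(0)}+b^{(1)}\cdot k+b^{(2)}k^2$. The stirred pairs include two independent wave vectors, which forces $b^{(1)}=0$.

So our directions span all the displacements that conserve $N$ and $E$. We conclude that, conditionally on $N$ and $E$, the actions are distributed uniformly on the convex set

$$
I_k\ge0,\qquad\sum I_k=N,\qquad\sum k^2I_k=E . \tag{12}
$$

This excludes a pile-up. Let $x_k=k^2I_k$, take two modes with $0<|j|\le|k|$, and put $c=j^{-2}-k^{-2}$. The displacement $(x_j,x_k,I_0)\to(x_j+t,\,x_k-t,\,I_0-ct)$ conserves $N$ and $E$. A uniformly distributed point of a segment has identically distributed distances to the two ends. Here these distances are $x_j$ and $\min(x_k,I_0/c)$, the latter being $x_k$ when $c=0$. Therefore

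$$
\langle x_j\,|\,N,E\rangle=\langle\min(x_k,I_0/c)\,|\,N,E\rangle\le\langle x_k\,|\,N,E\rangle . \tag{13}
$$

Thus $k^2n_k$ does not decrease with $|k|$. Together with (10), this gives

$$
k^2n_k\le Ak_f^2\Big/\Big(2\sum_{|q|\ge k_d}\gamma_q\Big),\qquad0<|k|\le k_d . \tag{14}
$$

In particular, the modes with $k_0<|k|<k_d$ absorb at most the fraction $\sigma$ of the energy input.

By (3), the middle expression in (5) equals $(2/A)\sum\gamma_kn_k[1-J_0(|k|r)]$, and $0\le1-J_0(z)\le\min(z^2/4,2)$. By the action balance, the modes with $|k|\le k_0$ contribute at most $k_0^2r^2/4$. By (14), the intermediate modes contribute at most $\sigma k_f^2r^2/4$. By (10), the modes with $|k|\ge k_d$ contribute at most $2k_f^2/k_d^2$. This proves (5).

We now turn to the spectrum. Having taken the limit (4), let $K$ grow with the pumping fixed. Assume that $\gamma_k\le\gamma_+$ everywhere and $\gamma_k\ge\gamma_->0$ for $|k|\ge K/2$, with $\gamma_\pm$ independent of $K$. We show that

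$$
n_k=\frac T{k^2}\Big[1+O\Big(\frac{\ln K}{K^2}\Big)\Big],\qquad
T=\frac{Ak_f^2}{2\sum_{q\ne0}\gamma_q},\qquad0<|k|<\frac K2 . \tag{15}
$$

Two moment bounds are needed, uniformly in $K$. Let $M$ be the number of nonzero modes. At least $3M/4$ of them have $|k|\ge K/2$, so (13) gives $\langle\sum\gamma_kx_k|N,E\rangle\ge3\gamma_-E/4$. With $a_+=\max a_k$, we have

$$
\mathcal OE^m\le mE^{m-1}\Big[Ak_f^2+(m-1)a_+k_r^2-2\sum\gamma_kx_k\Big].
$$

Then (10) and induction in $m$ give $\langle E^4\rangle=O(1)$. Similarly, the identity $\langle\mathcal O(N+\eta)^{-1}\rangle=0$ gives

$$
(A-2a_+)\langle(N+\eta)^{-2}\rangle\le2\gamma_+\langle(N+\eta)^{-1}\rangle .
$$

Here $A>2a_+$, because several opposite pairs are pumped. Letting $\eta\to0$, we get $\langle N^{-2}\rangle=O(1)$.

By (12), the $x_k$ are uniform on the simplex $\sum x_k=E$, conditioned on the event $\sum x_k/k^2\le N$. Put

$$
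\bar x=E/M,\qquad\theta=(\bar x/N)\sum_{k\ne0}k^{-2}.
$$

On the unconditioned simplex, $x_k$ has mean $\bar x$, and $x_kx_j$ has mean at most $2\bar x^2$. By Markov's inequality, the event fails with probability at most $\theta$, and its failure contributes at most $2\theta\bar x$ to the mean of $x_k$. For $\theta\le1/2$, the conditional mean of every $x_k$ thus lies between $(1-2\theta)\bar x$ and $\bar x/(1-\theta)$. Consequently,

$$
\big|\langle x_k|N,E\rangle-\bar x\big|\le2\theta\bar x,\qquad
\Big|\Big\langle\sum\gamma_kx_k\Big|N,E\Big\rangle-\bar x\sum_{k\ne0}\gamma_k\Big|\le2\theta\gamma_+E .
$$

For $\theta>1/2$, the second inequality is trivial. The first still holds for $|k|<K/2$, since (13) bounds the conditional mean by $4\bar x/3$ there.

The moment bounds give $\langle\theta E\rangle=O(K^{-2}\ln K)$. Averaging the two inequalities and using (10), we find that both $k^2n_k$ and $T$ differ from $\langle\bar x\rangle$ by $O(K^{-4}\ln K)$. Since $T$ is of order $K^{-2}$, this proves (15). The action balance then shows that the mode $k=0$ absorbs all of the input except a fraction $O(K^{-2}\ln K)$.

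In the original units, the temperature $\lambda T$ is the energy input divided by twice the sum of the damping rates. Doubling $K$ with a self-similar damping profile lowers the spectrum fourfold at every fixed $k\neq0$, while (6) and (7) do not change. This is the coexistence of a local flux with a nonlocal spectrum proposed in [4]. Fixing the temperature by the balance with dissipation is familiar from the closure theory of warm cascades [7]. Here it follows from the dynamics.

The same argument determines the flux at arbitrary nonlinearity, though in a different regime. Keep $\lambda$ and $\delta$ fixed and let $\epsilon\to0$. By (9), the full Hamiltonian field preserves the limit. The harmonic $(1,1,-1)$ now isolates the monomial $Z$ for every parallelogram, resonant or not. A nonresonant parallelogram forces $b^{(2)}=0$, so the actions are uniform on the simplex $\sum I_k=N$. Then all $n_k$ are equal, and (3) becomes

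$$
\frac{Q(r)}\alpha=\sum_k\Big(\frac{a_k}A-\frac{\gamma_k}{\sum_q\gamma_q}\Big)J_0(|k|r). \tag{16}
$$

The fraction of the action that goes to large scales is now the share of the friction in $\sum\gamma_k$. In this regime the stirring does work through the potential energy, and (10) no longer holds.

Finally, the truncation can be replaced by a steep damping. Keep all the modes, and damp those outside $\Lambda$ at the rate $\nu_\infty k^2$. The equation is then parabolic. The $L^2$ theory based on Ladyzhenskaya's inequality, as for 2D fluids [16], provides stationary solutions that obey Itô's formula for the powers of $N$.

Let $v$ be the part of the field outside $\Lambda$. That formula bounds $\langle N^m\rangle$ and $\nu_\infty\langle N^m\|\nabla v\|_2^2\rangle$ uniformly in large $\nu_\infty$. Since $\|v\|_3^3\le C\|v\|_2^2\|\nabla v\|_2$, the presence of $v$ changes each $F_k$ with $k\in\Lambda$ by at most $C_KN\|\nabla v\|_2$. As $\nu_\infty\to\infty$, every limit of the distribution of the modes in $\Lambda$ is therefore a steady state of (2), with convergence of moments. Its action balance shows that the absorption outside $\Lambda$ tends to zero, so $Q$ converges uniformly in $r$ by (3). All our results thus hold for the untruncated equation if $\nu_\infty\to\infty$ is taken first.

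To conclude, we have proved that a Gross-Pitaevskii field, pumped in a ring and stirred on eight modes, develops both cascades. The fluxes are fixed by the pumping alone, and the level of the spectrum is fixed by the damping. The dissipation in the inertial intervals, which earlier derivations assumed to be small or measured, is bounded explicitly by (14).

The result has definite limits. We take (4) at a fixed number of modes and obtain no rate of convergence. The transfer is carried by exact lattice resonances, so this is not the kinetic regime, and we do not obtain the logarithmic corrections of [5,6]. The stirring is essential to the proof, and the problem with a purely additive force remains open. What the proof shows is that very little randomness is needed, because the resonances carry it from a few modes to all the rest.
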